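\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Rn}{\mathbb{R}^n}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\keywords{Schr\"odinger operators, fractional powers, equivalence of Sobolev norms, Hardy inequalities, $T1$ criterion}
\subjclass[2020]{35J10, 46E35, 42B25, 42B37, 47A60}

\begin{document}

\title[Sobolev norms for Schr\"odinger operators]{Equivalence of Sobolev norms for Schr\"odinger operators with arbitrary nonnegative potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\L=-\Delta+V$, where $V\geq0$ is locally integrable, with Dirichlet conditions on an arbitrary open set. For all $0<s<2$ and $1<p<\infty$ we show that the $L^p$ norms of $\L^{s/2}g$ and $(-\Delta)^{s/2}g$ are equivalent modulo a Hardy term whose weight is the function $\L^{s/2}1$. A testing condition on the constant function $1$ determines, up to the endpoint, the range of $p$ in which $\L^{s/2}g$ controls this term. On $\Rn$ we characterize the potentials for which the two Sobolev norms are equivalent. The domain of $\L^{s/2}$ in $L^p$ is identified for every potential and every open set when $sp<2$, and this range is optimal.
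\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Equations driven by a Schr\"odinger operator lead to two scales of Sobolev spaces. The powers of the operator commute with the evolution, while the powers of the Laplacian obey the product and chain rules. One therefore needs to know how the two scales are related.

Let $\Omega\subset\Rn$, $n\geq1$, be an open set and let $0\leq V\in L^1_{\rm loc}(\Omega)$. We consider the self-adjoint operator
$$\L:=-\Delta+V$$
given by the closure of the form $\int(|\nabla u|^2+V|u|^2)$ on $C_c^\infty(\Omega)$. Nothing else is assumed about $\Omega$ or $V$. Functions on $\Omega$ are extended by zero. We write $\D^{s,p}$ for the domain of $\L^{s/2}$ in $L^p(\Omega)$, and $H^{s,p}$ for the Bessel potential space on $\Rn$.

The problem is to describe $\D^{s,p}$, and to decide when $\norm{\L^{s/2}g}_p$ and $\norm{(-\Delta)^{s/2}g}_p$ are comparable. It has been solved for particular potentials and domains, which we review below. In those cases the answer involves a weight such as $|x|^{-s}$, $\dist(x,\partial\Omega)^{-s}$ or $V^{s/2}$. To our knowledge the general case has remained open.

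We show that one weight serves in all cases, namely the fractional power applied to the constant function:
\begin{equation}\label{m}
m_s=\L^{s/2}1:=c_s\int_0^\infty\big(1-(I+t^2\L)^{-1}1\big)\,\frac{dt}{t^{1+s}},\qquad c_s=\frac2\pi\sin\frac{\pi s}{2},\quad 0<s<2.
\end{equation}
The integrand is nonnegative, and $m_s=\infty$ outside $\Omega$. We agree that $0\cdot\infty=0$. Our first theorem holds for all exponents.

\begin{thm}[Equivalence modulo a Hardy term]\label{Thm:equiv}
Let $0<s<2$ and $1<p<\infty$. Suppose that $g$ and $g\,m_s$ belong to $L^p(\Rn)$. Then $g\in\D^{s,p}$ if and only if $g\in H^{s,p}$, and in that case
$$\norm{\L^{s/2}g}_p+\norm{g\,m_s}_p\sim\norm{(-\Delta)^{s/2}g}_p+\norm{g\,m_s}_p,$$
with constants that depend only on $n$, $s$ and $p$.
\end{thm}

Whether the Hardy term can be dropped from the left hand side is again decided by the function $1$. For $1\leq q<\infty$ we say that $(T1)_q$ holds if
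$$\sup_{B=B(x,r)}\frac1{|B|}\int_{B\cap\Omega}\Big(\L^{s/2}1\cdot(\L+r^{-2})^{-s/2}1\Big)^q\,dy<\infty.$$

\begin{thm}[$T1$ criterion]\label{Thm:T1}
Let $0<s<2$ and $1<p<\infty$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\D^{s,p}\subset H^{s,p}$, and $\norm{(-\Delta)^{s/2}g}_p\leq C\norm{\L^{s/2}g}_p$ for $g\in\D^{s,p}$.
\item $\norm{g\,m_s}_p\leq C\norm{\L^{s/2}g}_p$ for $g\in\D^{s,p}$.
\item $\D^{s,p}=\{g\in H^{s,p}:g\,m_s\in L^p\}$, and on this space
$$\norm{\L^{s/2}g}_p\sim\norm{(-\Delta)^{s/2}g}_p+\norm{g\,m_s}_p.$$
\end{enumerate}
These properties imply $(T1)_p$, and they follow from $(T1)_q$ for any $q>p$. In each implication the constants depend only on $n$, the exponents and the constant in the hypothesis.
\end{thm}

Thus, if $p_*$ is the supremum of the exponents $q$ for which $(T1)_q$ holds, then (a)--(c) are true for $1<p<p_*$ and false for $p>p_*$. For $s=1$, property (a) is the $L^p$ boundedness of the Riesz transform $\nabla\L^{-1/2}$.

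When $\Omega=\Rn$ the two theorems also give a necessary and sufficient condition for the plain equivalence $\norm{\L^{s/2}g}_p\sim\norm{(-\Delta)^{s/2}g}_p$, with no loss at any endpoint. The condition is that $m_s^p\,dx$ be a trace measure; see Proposition \ref{Prop:trace}.

We turn to the applications. The first one finds the exponents for which no hypothesis is needed.

\begin{thm}\label{Thm:universal}
Let $0<s<2$ and $1<p<\infty$. If $sp<2$, or if $(s,p)=(1,2)$, then {\rm(a)--(c)} hold for every $\Omega$ and every $V$, with constants that depend only on $n$, $s$ and $p$. When $n\geq3$, no other pair $(s,p)$ has this property.
\end{thm}

The second one shows that the conditions can be checked on concrete potentials.

\begin{thm}\label{Thm:examples}
Let $0<s<2$ and $1<p<\infty$.
\begin{enumerate}[(i)]
\item Write $x=(x',x'')\in\mathbb R^k\times\mathbb R^{n-k}$, $1\leq k\leq n$. Let $\Omega=\{x'\neq0\}$ and $V=a|x'|^{-2}$, $a>0$, and let $\kappa$ be the positive root of $\kappa(\kappa+k-2)=a$. Then $m_s$ is a positive multiple of $|x'|^{-s}$, and {\rm(a)--(c)} hold if and only if $(s-\kappa)p<k$.
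\item Let $\Omega=\Rn$ and $\nu\geq1$, and suppose that $\int_{B(x,r)}V^\nu\leq Cr^{n-2\nu}$ for all balls. If $sp<2\nu$, then $\D^{s,p}=H^{s,p}$ and $\norm{\L^{s/2}g}_p\sim\norm{(-\Delta)^{s/2}g}_p$.
\end{enumerate}
\end{thm}

For $s=1$ and reverse H\"older potentials, the problem was studied by Z.~Shen \cite{Shen} and by P.~Auscher and B.~Ben Ali \cite{AB}. The latter paper identifies $\D^{1,p}$ with $W^{1,p}\cap L^p(V^{p/2}dx)$ in a range of $p$. Its interpolation argument, based on the $L^1$ maximal inequality, also yields the one-sided bound (a) for general potentials on $\Rn$ when $sp<2$. Bounded Lipschitz domains were treated by D.~Jerison and C.~Kenig \cite{JK}.

The closest work is that of R.~Killip, M.~Visan and X.~Zhang \cite{KVZ} on the exterior of a convex obstacle, and of R.~Killip, C.~Miao, M.~Visan, J.~Zhang and J.~Zheng \cite{KMVZZ} on the potential $a|x|^{-2}$. It was continued for Hardy operators in \cite{FMS,Merz,FM,BM}. The cases $k=n$ and $k=1$ of Theorem \ref{Thm:examples}(i) go back to \cite{KMVZZ} and \cite{FM,BM}. From \cite{KVZ} we take the plan of comparing the square functions of $\L$ and $-\Delta$ and bounding their difference by a Hardy term. All these papers rely on sharp heat kernel estimates, which are not at our disposal. We replace them by the resolvent inequalities of Lemma \ref{Lem:key}, which hold for every $\Omega$ and $V$. The positivity of $\L^{1/2}-(-\Delta)^{1/2}$, which we also use, appears in \cite{DZ} and in \cite[Section~3]{Ou}.

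Testing an operator on the function $1$ is the idea of G.~David and J.-L.~Journ\'e \cite{DJ}. Criteria of this kind for Schr\"odinger operators with reverse H\"older potentials, in H\"older spaces, were given in \cite{MSTZ}. The function $\L^{s/2}1$ occurs as the zero order term in the pointwise formula for fractional powers, see \cite{CS}.

We do not treat $s\geq2$, nor the negative couplings and fractional kinetic energies allowed in several of the papers above. Condition $(T1)_q$ alone does not settle the endpoint $p=p_*$; there one has to use (b).

Section \ref{Sec:function} contains the estimates for the resolvent and for $\L^{s/2}1$. Theorems \ref{Thm:equiv} and \ref{Thm:T1} are proved in Section \ref{Sec:proofs}, and the applications in Section \ref{Sec:appl}, where we also obtain a fractional Leibniz rule. We denote by $M$ the Hardy--Littlewood maximal operator and put $F=L^2((0,\infty),\frac{dt}t)$. Unless we say otherwise, $C$ and $c$ are positive constants independent of $\Omega$ and $V$.

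\section{The function $\L^{s/2}1$}\label{Sec:function}

We use the notation
$$\W_t=e^{-t\L},\quad W_t=e^{t\Delta},\quad R_t=(I+t^2\L)^{-1},\quad G_t=(I-t^2\Delta)^{-1},\quad D_t=G_t-R_t.$$
The operators $\W_t$ and $R_t$ act on a function on $\Rn$ through its restriction to $\Omega$. All five operators are symmetric and preserve positivity, because $0\leq\W_t\leq W_t$. Put
$$\psi_t=R_t1,\qquad\theta_t=1-\psi_t=D_t1,\qquad\Psi_{s,r}=(\L+r^{-2})^{-s/2}1.$$
Then $m_s=c_s\int_0^\infty t^{-s}\theta_t\,\frac{dt}t$. The usual integral formula for negative powers reads
\begin{equation}\label{negative}
(\L+r^{-2})^{-s/2}=c_s\int_0^r(t^{-2}-r^{-2})^{-s/2}R_t\,\frac{dt}t.
\end{equation}

\begin{lem}\label{Lem:elementary}
Let $0<s<2$ and $r>0$.
\begin{enumerate}[(1)]
\item As functions of $t$, both $\theta_t$ and $t^2\psi_t$ are nondecreasing.
\item $\norm{t^{-s}\theta_{2t}}_F\leq Cm_s$.
\item $\Psi_{s,r}\sim\int_0^rt^s\psi_t\,\frac{dt}t$.
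\item If $q\geq1$ and $sq<2$, then $(m_s\Psi_{s,r})^q\leq Cm_{sq}\Psi_{sq,r}$ in $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\W_u1$ is nonincreasing in $u$, and
$$\psi_t=\int_0^\infty e^{-u}\W_{ut^2}1\,du=t^{-2}\int_0^\infty e^{-u/t^2}\W_u1\,du.$$
This gives (1). By (1) we have $t^{-s}\theta_t\leq s\int_t^\infty u^{-s}\theta_u\frac{du}u\leq Cm_s$, and (2) follows.

For (3), apply \eqref{negative} to $1$. The factor $(t^{-2}-r^{-2})^{-s/2}$ is at least $t^s$, and it is at most $Ct^s$ for $t\leq r/2$. The interval $(r/2,r)$ contributes at most $Cr^s\psi_{r/2}\leq C\int_0^{r/2}t^s\psi_t\frac{dt}t$.

For fixed $x$, the function $t\mapsto\theta_t(x)$ is the distribution function of a random variable $\tau\in[0,\infty]$. By (3), $m_s\sim\mathbb E\,\tau^{-s}$ and $\Psi_{s,r}\sim\mathbb E\min\{\tau,r\}^s$. Hence (4) is Jensen's inequality, applied to each factor.
\end{proof}

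Let $w(z)=(1+|z|^2)^n$ and $w_x(z)=w(z-x)$. We shall average with
$$A_th(x)=t^{-n}\int_{\Rn}\frac{h(y)}{w((x-y)/t)}\,dy.$$
Since $w(y+z)\leq2^nw(y)w(z)$, for $h\geq0$ we have
\begin{equation}\label{A}
W_{t^2}h\leq CA_th\leq CMh,\qquad A_th(z)\leq2^nw\big((z-x)/t\big)A_th(x).
\end{equation}
The next lemma says that, on such averages, $R_t$ and $D_t$ behave like multiplication by their values on $1$.

\begin{lem}\label{Lem:key}
There exist $C$ and $\lambda>1$, depending only on $n$, such that for $t>0$ and $h\geq0$ the following hold almost everywhere.
\begin{enumerate}[(1)]
\item $R_tA_th\leq C\psi_t\,A_th$.
\item $D_tA_th\leq C\theta_{2t}\,A_th$.
\item $\big(\theta_t-\tfrac1{16}\theta_{2t}\big)W_{t^2}h\leq CD_th$.
\item $R_t\chi_{\lambda B}\geq\frac12\psi_t$ on $B$, for every ball $B$ of radius at least $t$.
\end{enumerate}
\end{lem}

\begin{proof}
By dilation we may take $t=1$, and by monotone convergence we may take $h$ bounded with compact support.

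We may also assume that $\Omega=\Rn$ and that $V$ is bounded. Indeed, let $\Omega_j\Subset\Omega$ be smooth open sets that increase to $\Omega$. Let $V_{j,k}$ equal $\min\{V,k\}$ on $\Omega_j$ and $k$ elsewhere. Let first $k\to\infty$ and then $j\to\infty$. By the monotone convergence theorems for forms \cite{Simon}, the resolvents of $-\Delta+V_{j,k}$ converge strongly in $L^2(\Rn)$ to those of $\L$. They are all dominated by $G_t$, so their values on $1$ converge in $L^2_{\rm loc}$. The four inequalities pass to both limits.

Write $G$, $R$, $D$ for the operators at $t=1$. The resolvent identity gives
\begin{equation}\label{resolvent}
D_t=t^2G_tVR_t=t^2R_tVG_t,\qquad\theta_t=t^2G_t(V\psi_t)=t^2R_tV.
\end{equation}
The kernel $k$ of $G$ is the Bessel kernel, which is comparable to $|z|^{(1-n)/2}e^{-|z|}$ for $|z|\geq1$. It satisfies
\begin{equation}\label{Bessel}
k(z)\geq ce^{-2|z|},\qquad k(z)w(z)\leq Ck(z/2),
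\end{equation}
and the kernel of $G_2$ is $2^{-n}k(z/2)$.

Fix $y\in\Rn$ and let $\rho(z)=\sum_{j=1}^n\big(\cosh\frac{z_j-y_j}2-1\big)$. Then $\rho\geq0$, $\rho(y)=0$ and $(I-\Delta)\rho=\frac34\rho-\frac n4$. As $\rho$ grows at most like $e^{|z|/2}$, we have $G(I-\Delta)\rho=\rho$. By \eqref{resolvent},
$$\tfrac34R\rho-\tfrac n4\psi_1=R(I-\Delta)\rho=\rho-R(V\rho)\leq\rho.$$
At the point $y$ this says $R\rho(y)\leq\frac n3\psi_1(y)$. Since $w_x\leq2^nw_x(y)w_y$ and $w_y\leq C(1+\rho)$, we conclude that
\begin{equation}\label{moment R}
Rw_x(y)\leq Cw_x(y)\psi_1(y),\qquad x,y\in\Rn.
\end{equation}
Take $y=x$. Then \eqref{A} gives (1). Moreover, if $x\in B$ then
$$R\chi_{(\lambda B)^c}(x)\leq(\lambda-1)^{-2n}Rw_x(x)\leq\tfrac12\psi_1(x)$$
for large $\lambda$, and this is (4).

Next we combine \eqref{resolvent}, \eqref{moment R} and \eqref{Bessel} with the inequality $\psi_1\leq4\psi_2$ of Lemma \ref{Lem:elementary}(1):
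\begin{equation}\label{moment D}
Dw_x(x)=G(VRw_x)(x)\leq CG(w_xV\psi_1)(x)\leq CG_2(4V\psi_2)(x)=C\theta_2(x).
\end{equation}
Together with \eqref{A}, this proves (2).

Finally, the first bound in \eqref{Bessel} gives $Gh(z)\geq ce^{-2|z-x|}W_1h(x)$. We also have $Gw_x\geq cw_x$. So for each $\varepsilon>0$ there is $c_\varepsilon>0$ such that $e^{-2|z-x|}\geq c_\varepsilon(1-\varepsilon Gw_x(z))$ for all $z$. By \eqref{resolvent},
$$Dh(x)=R(VGh)(x)\geq c\,c_\varepsilon W_1h(x)\big(\theta_1(x)-\varepsilon Dw_x(x)\big).$$
We insert \eqref{moment D} and choose $\varepsilon$ small to get (3).
\end{proof}

\section{Fractional powers and proofs of the main results}\label{Sec:proofs}

\subsection{The fractional powers of $\L$}

The semigroup $\W_t$ is symmetric and contractive on every $L^p(\Omega)$. We recall some consequences, all of which apply to $-\Delta$ on $\Rn$ as well. Let $0<s<2$.

For $1\leq p<\infty$ and $g\in\D^{s,p}$, the Balakrishnan--Komatsu formula \cite[Chapter~6]{MS} states that
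\begin{equation}\label{Balakrishnan}
\L^{s/2}g=\lim_{\delta\to0}c_s\int_\delta^\infty t^{-s}(g-R_tg)\,\frac{dt}t\qquad\text{in }L^p.
\end{equation}
For $\mu>0$, the positive operator $(\L+\mu)^{-s/2}$ maps $L^p(\Omega)$ onto $\D^{s,p}$. The binomial series gives
$$\L^{s/2}(\L+\mu)^{-s/2}=I-\sum_{j\geq1}a_j\big(\mu(\L+\mu)^{-1}\big)^j,\qquad a_j\geq0,\quad\sum_{j\geq1}a_j=1.$$
In particular,
\begin{equation}\label{two}
\norm{\L^{s/2}(\L+\mu)^{-s/2}f}_p\leq2\norm{f}_p.
\end{equation}
If $p>1$, then $\mu(\L+\mu)^{-1}\to0$ strongly as $\mu\to0$, because this is so for $-\Delta$. Hence $(\L+\mu)^{-s/2}\L^{s/2}g\to g$ in $L^p$, and
\begin{equation}\label{majorant}
|g|\leq\lim_{\mu\downarrow0}(\L+\mu)^{-s/2}|\L^{s/2}g|,\qquad g\in\D^{s,p},
\end{equation}
where the limit is increasing.

Now let $1<p<\infty$. By Cowling's theorem \cite{Cowling}, $\L$ has a bounded $H^\infty$ calculus in $L^p(\Omega)$ on a sector of half-angle less than $\pi/2$. The sector and the bound depend only on $p$. The operator is injective and has dense range. Let $\phi\not\equiv0$ be holomorphic in the right half-plane, with power decay at $0$ and $\infty$ on smaller sectors. Then $\|\,\|\phi(t^2\L)f\|_F\|_p\sim\norm{f}_p$ by \cite[Section~6]{CDMY}, with constants depending only on $\phi$ and $p$. We apply this to $z^{1-s/2}/(1+z)$ and $z^{1-s/2}e^{-z}/(1+z)$. For $g\in L^p(\Omega)$ put
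$$S_1g=\norm{t^{-s}(g-R_tg)}_F,\qquad S_2g=\norm{t^{-s}\W_{t^2}(g-R_tg)}_F.$$
Then, for $i=1,2$,
\begin{equation}\label{square}
g\in\D^{s,p}\iff S_ig\in L^p,\qquad\text{and}\qquad\norm{S_ig}_p\sim\norm{\L^{s/2}g}_p.
\end{equation}
To see that $S_ig\in L^p$ implies $g\in\D^{s,p}$, note that $\W_\varepsilon$ is a contraction on $L^p(\Omega;F)$. Thus $\L^{s/2}\W_\varepsilon g$ stays bounded in $L^p$ as $\varepsilon\to0$, and $\L^{s/2}$ is closed.

We also use the Calder\'on reproducing formula \cite[Section~5.2]{Haase}: for $g\in\D^{s,p}$,
\begin{equation}\label{Calderon}
g=\lim_{\delta\to0}C_s\int_\delta^{1/\delta}t^sR_t\W_{t^2}\L^{s/2}g\,\frac{dt}t\qquad\text{in }L^p.
\end{equation}

The first lemma bounds the Hardy term pointwise for nonnegative functions.

\begin{lem}\label{Lem:positive}
Let $1<p<\infty$ and $0\leq g\in\D^{s,p}\cap H^{s,p}$, and put $f=(-\Delta)^{s/2}g$. Then
$$g\,m_s\leq C\big(\L^{s/2}g-f\big)+CMf\qquad\text{a.e.}$$
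\end{lem}

\begin{proof}
By \eqref{Balakrishnan} for both operators and monotone convergence,
$$\L^{s/2}g-f=c_s\int_0^\infty t^{-s}D_tg\,\frac{dt}t.$$
The identity
$$g-W_{t^2}g=\frac1{\Gamma(s/2)}\int_0^\infty\Big(u^{s/2-1}-(u-t^2)^{s/2-1}\chi_{u>t^2}\Big)W_uf\,du$$
shows that $|g-W_{t^2}g|\leq Ct^sMf$. Since $|\theta_t-\frac1{16}\theta_{2t}|\leq\theta_{2t}$, Lemma \ref{Lem:key}(3) gives
\begin{equation}\label{pointwise}
\big(\theta_t-\tfrac1{16}\theta_{2t}\big)g\leq CD_tg+Ct^s\theta_{2t}Mf.
\end{equation}
Fix $x$ and $\delta>0$, and let $b=\int_\delta^\infty t^{-s}\theta_t(x)\frac{dt}t\leq\delta^{-s}/s$. If $b>0$, define $\rho>\delta$ by $\rho^{-s}=sb/2$. At the point $x$ we then have
$$\int_\delta^\rho t^{-s}\theta_t\frac{dt}t\geq b-\frac{\rho^{-s}}s=\frac b2,\qquad\int_\delta^\rho t^{-s}\theta_{2t}\frac{dt}t\leq4b,\qquad\int_\delta^\rho\theta_{2t}\frac{dt}t\leq4b\rho^s=\frac8s.$$
Integrating \eqref{pointwise} against $t^{-s}\frac{dt}t$ over $(\delta,\rho)$, we find
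$$\tfrac14bg\leq C\big(\L^{s/2}g-f\big)+CMf.$$
This is trivial if $b=0$. Now let $\delta\to0$.
\end{proof}

The second lemma is a version for $\L$ of the Fefferman--Phong inequality \cite{Fefferman}.

\begin{lem}\label{Lem:FP}
Let $1<p<q<\infty$. Suppose that $U\geq0$ satisfies $\int_{B\cap\Omega}(U\Psi_{s,r})^q\leq|B|$ for every ball $B=B(x,r)$. Then $\norm{Ug}_p\leq C\norm{\L^{s/2}g}_p$ for all $g\in\D^{s,p}$.
\end{lem}

\begin{proof}
Let $f=|\L^{s/2}g|$. By \eqref{Calderon}, \eqref{A} and Lemma \ref{Lem:key}(1),
$$|g|\leq C\int_0^\infty t^s\psi_t\,A_tf\,\frac{dt}t.$$
Given $0\leq h\in L^{p'}$, consider the measure $d\mu=U(x)h(x)t^{s-1}\psi_t(x)\,dx\,dt$ on the upper half-space. For a ball $B$ of radius $r$, Lemma \ref{Lem:elementary}(3) and H\"older's inequality give
$$\mu(B\times(0,r))\leq C\int_{B\cap\Omega}U\Psi_{s,r}h\leq C|B|\inf_B\big(M(h^{q'})\big)^{1/q'}.$$
We use the Carleson inequality \cite[Chapter~II, \S2]{Stein}. It bounds $\iint|\Phi|\,d\mu$ by a constant times $\int\Phi^*\,\mathcal C\mu\,dx$, where $\Phi^*$ is the nontangential maximal function and $\mathcal C\mu(x)=\sup_{B\ni x}\mu(B\times(0,r_B))/|B|$. For $\Phi(x,t)=A_tf(x)$ we have $\Phi^*\leq CMf$ by \eqref{A}. As $q'<p'$, it follows that
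$$\int U|g|h\leq C\int Mf\,\big(M(h^{q'})\big)^{1/q'}\leq C\norm{f}_p\norm{h}_{p'}.\qedhere$$
\end{proof}

\subsection{Proofs of Theorems \ref{Thm:equiv} and \ref{Thm:T1}}

\begin{proof}[Proof of Theorem \ref{Thm:equiv}]
Since $g\,m_s\in L^p$, the function $g$ vanishes a.e.\ outside $\Omega$. We first estimate the error term
$$\mathcal Eg=\norm{t^{-s}W_{t^2}D_t|g|}_F.$$
Let $h_t(x)\geq0$ satisfy $\|\,\|h_t\|_F\|_{p'}\leq1$. We use the symmetry of the operators, then \eqref{A} and Lemma \ref{Lem:key}(2), and then Lemma \ref{Lem:elementary}(2):
\begin{align*}
\int_0^\infty\!\!\int_{\Rn}t^{-s}\big(W_{t^2}D_t|g|\big)h_t\,dx\,\frac{dt}t
&=\int_{\Rn}|g|\int_0^\infty t^{-s}D_tW_{t^2}h_t\,\frac{dt}t\,dx\\
&\leq C\int_{\Rn}|g|\int_0^\infty t^{-s}\theta_{2t}\,Mh_t\,\frac{dt}t\,dx\\
&\leq C\int_{\Rn}|g|\,m_s\norm{Mh_t}_F\,dx.
\end{align*}
By the Fefferman--Stein inequality \cite{FS}, $M$ is bounded on $L^u(\Rn;F)$ for $1<u<\infty$. Hence, by duality,
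\begin{equation}\label{error}
\norm{\mathcal Eg}_p\leq C\norm{g\,m_s}_p.
\end{equation}
Let $S_1^0$ and $S_2^0$ be the square functions of $-\Delta$. We have the identities
\begin{align*}
W_{t^2}(g-G_tg)&=W_{t^2}(g-R_tg)-W_{t^2}D_tg,\\
\W_{t^2}(g-R_tg)&=\W_{t^2}(g-G_tg)+\W_{t^2}D_tg.
\end{align*}
Recall that $|\W_{t^2}h|\leq W_{t^2}|h|\leq CMh$. Another use of the Fefferman--Stein inequality gives
$$\norm{S_2^0g}_p\leq C\norm{S_1g}_p+\norm{\mathcal Eg}_p,\qquad\norm{S_2g}_p\leq C\norm{S_1^0g}_p+\norm{\mathcal Eg}_p.$$
The theorem follows from \eqref{error} and from \eqref{square}, applied to $\L$ and to $-\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:T1}]
Theorem \ref{Thm:equiv} shows that (b) implies (c), and clearly (c) implies (a).

Assume (a). Given $g\in\D^{s,p}$, let $g_\mu=(\L+\mu)^{-s/2}|\L^{s/2}g|\geq0$. By Lemma \ref{Lem:positive}, (a) and \eqref{two},
$$\norm{g_\mu m_s}_p\leq C\norm{\L^{s/2}g_\mu}_p+C\norm{(-\Delta)^{s/2}g_\mu}_p\leq C\norm{\L^{s/2}g}_p.$$
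Letting $\mu\downarrow0$ and using \eqref{majorant}, we obtain (b).

If $(T1)_q$ holds for some $q>p$, then (b) is Lemma \ref{Lem:FP} with $U$ a multiple of $m_s$. Conversely, let $B$ be a ball of radius $r$. Only scales $t\leq r$ occur in \eqref{negative}, so Lemma \ref{Lem:key}(4) gives
\begin{equation}\label{test}
g_B:=(\L+r^{-2})^{-s/2}\chi_{\lambda B}\geq\tfrac12\Psi_{s,r}\qquad\text{on }B.
\end{equation}
By \eqref{two}, $\norm{\L^{s/2}g_B}_p\leq2|\lambda B|^{1/p}$. Therefore (b), applied to $g_B$, gives $(T1)_p$.
\end{proof}

\subsection{Equivalence of the two norms on $\Rn$}

\begin{prop}\label{Prop:trace}
Let $\Omega=\Rn$, $0<s<2$ and $1<p<\infty$. The following are equivalent.
\begin{enumerate}[(A)]
\item $\D^{s,p}=H^{s,p}$, and $\norm{\L^{s/2}g}_p\sim\norm{(-\Delta)^{s/2}g}_p$ on this space.
\item $H^{s,p}\subset\D^{s,p}$, and $\norm{\L^{s/2}g}_p\leq C\norm{(-\Delta)^{s/2}g}_p$ for $g\in H^{s,p}$.
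\item $\norm{g\,m_s}_p\leq C\norm{(-\Delta)^{s/2}g}_p$ for $g\in H^{s,p}$.
\end{enumerate}
\end{prop}

Condition (C) is the classical trace inequality for the measure $m_s^p\,dx$. For $sp<n$ it holds if and only if $\int_Em_s^p$ is bounded by a constant times the Riesz $(s,p)$-capacity of $E$, for all compact sets $E$; see \cite[Chapter~7]{AH}.

\begin{proof}
It is clear that (A) implies (B). Under (B), Lemma \ref{Lem:positive} gives (C) for $g\geq0$. The general case follows from \eqref{two} and \eqref{majorant} for the operator $-\Delta$.

Assume (C), and let $g\in\D^{s,p}$ and $f=|\L^{s/2}g|$. Since $(\L+\mu)^{-s/2}f\leq(\mu-\Delta)^{-s/2}f$, it follows from \eqref{majorant}, (C) and \eqref{two} that $\norm{g\,m_s}_p\leq C\norm{f}_p$. Thus property (c) of Theorem \ref{Thm:T1} holds. Together with (C), it gives (A).
\end{proof}

\section{Applications}\label{Sec:appl}

Theorem \ref{Thm:universal} is proved in subsections \ref{Sub:universal} and \ref{Sub:sharp}, and Theorem \ref{Thm:examples} in subsections \ref{Sub:inverse} and \ref{Sub:Morrey}.

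\subsection{Arbitrary potentials and open sets}\label{Sub:universal}

For $(s,p)=(1,2)$, property (a) is the inequality $\norm{\nabla g}_2\leq\norm{\L^{1/2}g}_2$. For $sp<2$ we choose $q>p$ with $sq<2$, and apply Theorem \ref{Thm:T1} and the following result.

\begin{prop}\label{Prop:universal}
If $q\geq1$ and $sq<2$, then $(T1)_q$ holds with a bound that depends only on $n$, $s$ and $q$.
\end{prop}

\begin{proof}
By Lemma \ref{Lem:elementary}(4) it is enough to consider $q=1$, for every $0<s<2$. The function $g_B\geq0$ in \eqref{test} belongs to $\D^{s,1}$. By symmetry, $\int(g_B-R_tg_B)=\int\theta_tg_B$. We use \eqref{test}, and then \eqref{Balakrishnan} and \eqref{two} with $p=1$:
$$\int_{B\cap\Omega}m_s\Psi_{s,r}\leq2\int m_sg_B=2\int\L^{s/2}g_B\leq4|\lambda B|.\qedhere$$
\end{proof}

\subsection{Inverse square potentials}\label{Sub:inverse}

Let $\Omega$ and $V$ be as in Theorem \ref{Thm:examples}(i), and put $d=|x'|$. In this subsection constants may depend on $a$. By symmetry and scaling, $\psi_t(x)=\psi(d/t)$, where $0<\psi\leq1$ solves
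$$\psi-\psi''-\frac{k-1}u\psi'+\frac a{u^2}\psi=1,\qquad u>0.$$
If $0<\beta<\min\{\kappa,2\}$, then
$$(I+\L)d^\beta=d^\beta+\big(a-\beta(\beta+k-2)\big)d^{\beta-2}\geq c>0.$$
The maximum principle on an exhaustion of $\Omega$ gives $\psi(u)\leq C_\beta u^\beta$. On the other hand, the homogeneous equation has the positive solution $u^{1-k/2}I_{\kappa+k/2-1}(u)$, where $I$ is the modified Bessel function. This solution is comparable to $u^\kappa$ on $(0,1)$. The maximum principle on that interval gives $\psi(u)\geq cu^\kappa$ for $u\leq1$.

By scaling, $m_s=C_0d^{-s}$. The upper bound for $\psi$ shows that $C_0>0$, and Proposition \ref{Prop:universal} shows that $C_0<\infty$. By Lemma \ref{Lem:elementary}(3),
$$m_s\Psi_{s,r}\sim d^{-s}\int_0^rt^s\psi(d/t)\,\frac{dt}t.$$
This is bounded where $d\geq r$. If also $\beta\neq s$, then where $d<r$ it is at most $C+C(r/d)^{s-\beta}$. Hence $(T1)_q$ holds whenever $(s-\beta)q<k$. If $(s-\kappa)p<k$, we can choose such a $\beta$ and such a $q>p$.

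Where $d<r/2$ we have $m_s\Psi_{s,r}\geq c(r/d)^{s-\kappa}$. So $(T1)_p$ fails if $(s-\kappa)p\geq k$. Theorem \ref{Thm:examples}(i) now follows from Theorem \ref{Thm:T1}.

\subsection{Sharpness of the range $sp<2$}\label{Sub:sharp}

If $sp>2$ and $n\geq2$, take $k=2$ in Theorem \ref{Thm:examples}(i). Then $\kappa=\sqrt a$, and (a)--(c) fail for small $a$.

It remains to treat $sp=2$, $p\neq2$, $n\geq3$. Suppose that (b) holds with one constant for all potentials on $\Rn$. From now on $I_\alpha f=|\cdot|^{\alpha-n}*f$. We claim that
\begin{equation}\label{bilinear}
\norm{I_{2-s}V\cdot I_sf}_p\leq C\norm{I_2V}_\infty\norm{f}_p
\end{equation}
for all $f\geq0$ and all bounded $V\geq0$ with compact support.

By homogeneity we may assume that $\norm{I_2V}_\infty=\varepsilon$, a small dimensional constant. The kernel of $t^2G_t$ is at most $C|x-y|^{2-n}$, and it is at least $c|x-y|^{2-n}$ for $|x-y|\leq t$. By \eqref{resolvent}, $\theta_t\leq C\varepsilon\leq\frac12$. Therefore $\theta_t\geq\frac12t^2G_tV$, and so $m_s\geq cI_{2-s}V$. Also, the kernel of $t^2D_t$ is at most
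$$C\int|x-z|^{2-n}V(z)|z-y|^{2-n}\,dz\leq C\varepsilon|x-y|^{2-n}.$$
Hence the kernel of $t^2R_t$ is at least $c|x-y|^{2-n}$ for $|x-y|\leq t$. By \eqref{negative},
$$\lim_{\mu\downarrow0}(\L+\mu)^{-s/2}f\geq cI_sf.$$
Now \eqref{bilinear} follows from (b) and \eqref{two}.

We disprove \eqref{bilinear} in both cases. Write $x=(x',x'')\in\mathbb R^2\times\mathbb R^{n-2}$, and let $J$ be large. We shall use that $I_2V(x)$ is a multiple of $\int_0^\infty v(\rho)\frac{d\rho}\rho$, where $v(\rho)=\rho^{2-n}\int_{B(x,\rho)}V$.

\smallskip
\noindent\textbf{The case $p<2$.} Put $\delta=e^{-J}$, $r=\sqrt J$ and $d=\dist(x',\mathbb Z^2)$. Let $V=J^{-1}\delta^{-2}$ on the set $\{|x|<r,\ d<\delta\}$, and $V=0$ elsewhere. Then
$$v(\rho)\leq CJ^{-1}\big(\min\{1,\rho^2/\delta^2\}+\rho^2\big)\ \text{ for }\rho\leq r,\qquad v(\rho)\leq C(r/\rho)^{n-2}\ \text{ for }\rho>r.$$
So $\norm{I_2V}_\infty\leq C$. Take $f=\chi_{B(0,r)}$. For $|x|<r/2$ and $\delta<d<1/2$ we have $I_sf\geq cr^s$ and $I_{2-s}V\geq cJ^{-1}d^{-s}$. The integral of $d^{-2}$ over this set is at least $cJr^n$. As $sp=2$, \eqref{bilinear} gives $r^2J^{1-p}r^n\leq Cr^n$. This means $J^{2-p}\leq C$, which is false for large $J$.

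\smallskip
\noindent\textbf{The case $p>2$.} Put $\ell=J^{1/(n-2)}$ and $r=\ell e^J$. Let $E$ be the union of the unit balls centered at the points $(0,z)$ with $z\in\ell\mathbb Z^{n-2}$ and $|z|\leq r$. Let $V=\chi_E$, and note that $|E|\sim r^{n-2}/J$. Now
$$v(\rho)\leq C\min\{\rho^2,\rho^{2-n}\}\ \text{ for }\rho\leq\ell,\qquad v(\rho)\leq CJ^{-1}\min\{1,(r/\rho)^{n-2}\}\ \text{ for }\rho>\ell.$$
Again $\norm{I_2V}_\infty\leq C$. Since $I_{2-s}V\geq c$ on $E$, \eqref{bilinear} and duality give $\norm{I_s\chi_E}_{p'}^{p'}\leq C|E|$. But $I_s\chi_E(x)\geq cJ^{-1}|x'|^{s-2}$ for $\ell\leq|x'|\leq r/4$ and $|x''|\leq r/2$. As $(2-s)p'=2$, we get $J^{1-p'}r^{n-2}\leq Cr^{n-2}/J$. This means $J^{2-p'}\leq C$, which is false for large $J$. The proof of Theorem \ref{Thm:universal} is complete.

\subsection{Potentials in Morrey spaces}\label{Sub:Morrey}

Let $\Omega=\Rn$. Formula \eqref{resolvent}, applied to $\min\{V,j\}$ with $j\to\infty$, gives $\theta_t\leq\min\{1,Ct^2MV\}$. Hence, for every potential,
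$$m_s\leq C(MV)^{s/2}.$$
Let $V$ be as in Theorem \ref{Thm:examples}(ii); constants may now depend on its Morrey bound. Choose $q>p$ with $sq<2\nu$. On a ball $B$ of radius $r$ we have $M(V\chi_{(2B)^c})\leq Cr^{-2}$. For $V\chi_{2B}$ we use the weak type $(\nu,\nu)$ of $M$ and Kolmogorov's inequality. This gives
$$\frac1{|B|}\int_Bm_s^q\leq\frac C{|B|}\int_B(MV)^{sq/2}\leq Cr^{-sq}.$$
For the operator $-\Delta$ the function $\Psi_{s,r}$ equals $r^s$. So Lemma \ref{Lem:FP}, applied to $-\Delta$ with $U$ a multiple of $m_s$, gives condition (C) of Proposition \ref{Prop:trace}. This proves Theorem \ref{Thm:examples}(ii).

\subsection{The fractional Leibniz rule}

\begin{prop}
Let $0<s<2$ and $1<p<2/s$, and let $\Omega$ and $V$ be arbitrary. Then $\D^{s,p}\cap L^\infty$ is an algebra, and for $f$ and $g$ in it,
$$\norm{\L^{s/2}(fg)}_p\leq C\Big(\norm{\L^{s/2}f}_p\norm{g}_\infty+\norm{f}_\infty\norm{\L^{s/2}g}_p\Big),$$
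where $C$ depends only on $n$, $s$ and $p$.
\end{prop}

\begin{proof}
By Theorem \ref{Thm:universal}, property (c) holds, so $f,g\in H^{s,p}\cap L^\infty$. The Kato--Ponce inequality \cite{GO} gives $fg\in H^{s,p}$ and
$$\norm{(-\Delta)^{s/2}(fg)}_p\leq C\Big(\norm{(-\Delta)^{s/2}f}_p\norm{g}_\infty+\norm{f}_\infty\norm{(-\Delta)^{s/2}g}_p\Big).$$
Moreover, $\norm{fg\,m_s}_p\leq\norm{f\,m_s}_p\norm{g}_\infty$. It remains to apply (c) to $f$, $g$ and $fg$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} D. R. Adams and L. I. Hedberg, \textit{Function Spaces and Potential Theory}, Springer, Berlin, 1996.

\bibitem{AB} P. Auscher and B. Ben Ali, Maximal inequalities and Riesz transform estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative potentials, \textit{Ann. Inst. Fourier} \textbf{57} (2007), 1975--2013.

\bibitem{BM} T. A. Bui and K. Merz, Equivalence of Sobolev norms in Lebesgue spaces for Hardy operators in a half-space, arXiv:2309.02928.

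\bibitem{CS} L. A. Caffarelli and P. R. Stinga, Fractional elliptic equations, Caccioppoli estimates and regularity, \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{33} (2016), 767--807.

\bibitem{Cowling} M. Cowling, Harmonic analysis on semigroups, \textit{Ann. of Math.} \textbf{117} (1983), 267--283.

\bibitem{CDMY} M. Cowling, I. Doust, A. McIntosh and A. Yagi, Banach space operators with a bounded $H^\infty$ functional calculus, \textit{J. Austral. Math. Soc. Ser. A} \textbf{60} (1996), 51--89.

\bibitem{DJ} G. David and J.-L. Journ\'e, A boundedness criterion for generalized Calder\'on--Zygmund operators, \textit{Ann. of Math.} \textbf{120} (1984), 371--397.

\bibitem{DZ} J. Dziuba\'nski and J. Zienkiewicz, A characterization of Hardy spaces associated with certain Schr\"odinger operators, \textit{Potential Anal.} \textbf{41} (2014), 917--930.

\bibitem{Fefferman} C. Fefferman, The uncertainty principle, \textit{Bull. Amer. Math. Soc.} \textbf{9} (1983), 129--206.

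\bibitem{FS} C. Fefferman and E. M. Stein, Some maximal inequalities, \textit{Amer. J. Math.} \textbf{93} (1971), 107--115.

\bibitem{FM} R. L. Frank and K. Merz, On Sobolev norms involving Hardy operators in a half-space, \textit{J. Funct. Anal.} \textbf{285} (2023), 110104.

\bibitem{FMS} R. L. Frank, K. Merz and H. Siedentop, Equivalence of Sobolev norms involving generalized Hardy operators, \textit{Int. Math. Res. Not.} (2021), 2284--2303.

\bibitem{GO} L. Grafakos and S. Oh, The Kato--Ponce inequality, \textit{Comm. Partial Differential Equations} \textbf{39} (2014), 1128--1157.

\bibitem{Haase} M. Haase, \textit{The Functional Calculus for Sectorial Operators}, Birkh\"auser, Basel, 2006.

\bibitem{JK} D. Jerison and C. E. Kenig, The inhomogeneous Dirichlet problem in Lipschitz domains, \textit{J. Funct. Anal.} \textbf{130} (1995), 161--219.

\bibitem{KMVZZ} R. Killip, C. Miao, M. Visan, J. Zhang and J. Zheng, Sobolev spaces adapted to the Schr\"odinger operator with inverse-square potential, \textit{Math. Z.} \textbf{288} (2018), 1273--1298.

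\bibitem{KVZ} R. Killip, M. Visan and X. Zhang, Riesz transforms outside a convex obstacle, \textit{Int. Math. Res. Not.} (2016), 5875--5921.

\bibitem{MSTZ} T. Ma, P. R. Stinga, J. L. Torrea and C. Zhang, Regularity estimates in H\"older spaces for Schr\"odinger operators via a $T1$ theorem, \textit{Ann. Mat. Pura Appl.} \textbf{193} (2014), 561--589.

\bibitem{MS} C. Mart\'inez Carracedo and M. Sanz Alix, \textit{The Theory of Fractional Powers of Operators}, North-Holland, Amsterdam, 2001.

\bibitem{Merz} K. Merz, On scales of Sobolev spaces associated to generalized Hardy operators, \textit{Math. Z.} \textbf{299} (2021), 101--121.

\bibitem{Ou} E. M. Ouhabaz, $\mathcal R$-boundedness of Riesz transforms and spectral multipliers of Schr\"odinger operators, arXiv:2610.19463.

\bibitem{Shen} Z. Shen, $L^p$ estimates for Schr\"odinger operators with certain potentials, \textit{Ann. Inst. Fourier} \textbf{45} (1995), 513--546.

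\bibitem{Simon} B. Simon, A canonical decomposition for quadratic forms with applications to monotone convergence theorems, \textit{J. Funct. Anal.} \textbf{28} (1978), 377--385.

\bibitem{Stein} E. M. Stein, \textit{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton Univ. Press, Princeton, 1993.

\end{thebibliography}

\end{document}
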